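\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{innerrestated}{Theorem}
\newenvironment{restated}[1]
{\renewcommand\theinnerrestated{#1}\innerrestated\itshape}
{\endinnerrestated}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zh}{\Z[\tfrac12]}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\title{An amalgam of type $FP_2$ over every field but not over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of R.~Kropholler's theorem that a group can have type $FP_2$ over every field without having type $FP_2(\Z)$. The example is an amalgam of two metabelian groups, and the proof uses only textbook group homology.
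\end{abstract}

\section{Introduction}

This note concerns the following property. All coefficient rings are commutative and unital.

\begin{definition}
A group $G$ has \emph{type $FP_2(R)$} if the trivial $RG$-module $R$ fits into an exact sequence
\[P_2\to P_1\to P_0\to R\to 0\]
in which $P_0,P_1,P_2$ are finitely generated projective $RG$-modules.
\end{definition}

Finite presentability implies $FP_2(\Z)$, and $FP_2(\Z)$ implies $FP_2(R)$ for every $R$. Bestvina and Brady \cite{BB} showed that the first implication cannot be reversed. Kropholler \cite[Theorem 6.1]{Kro} showed that $FP_2(\Z)$ cannot be recovered even from all fields together. Our aim is a simpler proof of his theorem.

\begin{restated}{\ref{thm:main}}
There is a group that has type $FP_2(k)$ for every field $k$ and does not have type $FP_2(\Z)$.
\end{restated}

The proof in \cite{Kro} extends Leary's branched covers of cube complexes \cite{LeaFP}. It analyses them with Morse theory and Brown's criterion, and then uses the computation by Lee and Szczarba \cite{LS} of the abelianisations of congruence subgroups of $SL_3(\Z)$.

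There is also an older, algebraic source of examples. Abels \cite{Abe} proved that a certain group of triangular $4\times4$ matrices, with centre $\Zh$, is finitely presented. Strebel \cite[Example A5.13]{Str} uses this group to show that $FP_2$ depends on the coefficients. Once Abels' theorem is granted, Lemma~\ref{lem:quotient} and the five-term exact sequence show that its quotient by the centre satisfies Theorem~\ref{thm:main}. The difficulty on that route lies in proving finite presentability.

We take from Abels' example the idea of killing an abelian group that, like $\Zh$, becomes finite dimensional over every field. However, our finitely presented group is defined by a finite presentation and never has to be identified, so we need no commutator calculus and no geometry. Given groups $Q\le L$, we glue $L$ to $Q\times Q$ along the diagonal copy of $Q$, and call the result $G(Q,L)$.

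\begin{restated}{\ref{thm:amalgam}}
Let $R$ be a Noetherian ring and let $Q$ be a finitely generated subgroup of a finitely presented group $L$. Then $G(Q,L)$ has type $FP_2(R)$ if and only if $H_2(Q;R)$ is a finitely generated $R$-module.
\end{restated}

Theorem~\ref{thm:main} follows on taking $L=BS(1,2)\times BS(1,2)$ and a subgroup $Q$ with $H_2(Q;\Z)=\Zh$.

The observation behind Theorem~\ref{thm:amalgam} is that a relator imposed on the diagonal of a direct square becomes central in each factor. Bridson \cite{Bri} uses a form of this to shorten presentations of direct powers of perfect groups. Relations identifying a group with the diagonal of two commuting copies also underlie the mitotic groups of Baumslag, Dyer and Heller \cite{BDH}, and Bartholdi and Mikhailov \cite{BM} use them to improve finiteness properties.

The last section is not needed for Theorem~\ref{thm:main}. There we combine Theorem~\ref{thm:amalgam} with an embedding theorem of Leary to prescribe the characteristics in which a group has type $FP_2$.

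\section{Preliminaries}

\subsection{Homology of groups}

Homology has trivial coefficients, and unmarked tensor products are over $\Z$. Thus $H_1(G;R)=R\otimes G^{\ab}$. We use the following standard facts.

\begin{enumerate}
\item[(H1)] If $R$ is Noetherian and $G$ has type $FP_2(R)$, then $H_i(G;R)$ is finitely generated over $R$ for $i\le2$, because it is a subquotient of $R\otimes_{RG}P_i$.

\item[(H2)] If $Q=F/K$, then the five-term sequence \cite[VII.6.4]{Bro} contains the exact sequence
\[H_2(Q;R)\to R\otimes \bigl(K/[F,K]\bigr)\to R\otimes F^{\ab}.\]

\item[(H3)] An amalgam $G=U*_CV$ has an exact Mayer--Vietoris sequence \cite[VII.9]{Bro}
\[H_2(C;R)\to H_2(U;R)\oplus H_2(V;R)\to H_2(G;R)\to H_1(C;R)\to H_1(U;R)\oplus H_1(V;R),\]
whose first map is induced, up to a sign, by the two inclusions of $C$.

\item[(H4)] If $Q=A\rtimes\langle s\rangle$ with $\langle s\rangle\cong\Z$, then there is an exact Wang sequence \cite[VII.9]{Bro}
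\[H_2(A;R)\xrightarrow{s-1}H_2(A;R)\to H_2(Q;R)\to H_1(A;R)\xrightarrow{s-1}H_1(A;R).\]
If $A$ is torsion-free abelian, then $H_2(A;R)\cong R\otimes\bigwedge^2A$ naturally, by \cite[V.6.4]{Bro} and universal coefficients.
\end{enumerate}

\subsection{Quotients}

The next lemma is a version of the usual relation module criterion for $FP_2$. We write $\ncl{Z}$ for the normal closure of $Z$.

\begin{lemma}\label{lem:quotient}
Let $H$ have type $FP_2(R)$, and let $Z\le H$ be a subgroup such that $R\otimes Z^{\ab}$ is a finitely generated $R$-module. Then $H/\ncl{Z}$ has type $FP_2(R)$.
\end{lemma}

\begin{proof}
Put $N=\ncl{Z}$ and $G=H/N$. The conjugates of $Z$ generate $N$. Hence the image of $R\otimes Z^{\ab}$ generates $H_1(N;R)$ as an $RG$-module, and this module is finitely generated.

Let $P_2\to P_1\to P_0\to R\to0$ be an exact sequence with each $P_i$ finitely generated and projective over $RH$. The $P_i$ are also projective over $RN$. So the finitely generated projective $RG$-modules $C_i=R\otimes_{RN}P_i$ form a complex with $H_0=R$ and $H_1=H_1(N;R)$. Choose $m$ cycles in $C_1$ whose classes generate $H_1$, and send a basis of $(RG)^m$ to them. Then
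\[C_2\oplus(RG)^m\to C_1\to C_0\to R\to0\]
is exact.
\end{proof}

\section{Diagonal amalgams}

{\bf Construction of $G(Q,L)$:} Let $Q$ be a subgroup of $L$, and let $\Delta\colon Q\to Q\times Q$ be the diagonal map. Define
\[G(Q,L)=(Q\times Q)*_QL,\]
where $\Delta(q)\in Q\times Q$ is identified with $q\in L$.

\begin{theorem}\label{thm:amalgam}
Let $R$ be a Noetherian ring and let $Q$ be a finitely generated subgroup of a finitely presented group $L$. Then $G(Q,L)$ has type $FP_2(R)$ if and only if $H_2(Q;R)$ is a finitely generated $R$-module.
\end{theorem}

\begin{proof}
Write $G=G(Q,L)$, and suppose first that $H_2(Q;R)$ is finitely generated. Let $F$ be free on a finite set $X$, and let $\pi\colon F\to L$ be a homomorphism with image $Q$ and kernel $K$. The group
\[H=\bigl\langle\, F\times F,\ L \;\bigm|\; (x,x)=\pi(x)\text{ for }x\in X\,\bigr\rangle\]
is finitely presented, and $G$ is obtained from it by killing the image of $K\times K$.

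The homomorphisms $F\to H$ given by $w\mapsto(w,w)$ and $w\mapsto\pi(w)$ agree on $X$, so they are equal. In particular,
\[(r,1)=(1,r^{-1})\quad\text{in $H$, for all } r\in K.\]
This has two consequences. First, $K\times1$ and $1\times K$ have the same image $Z$ in $H$, so $G=H/\ncl{Z}$. Second, $(r,1)$ commutes with the image of $F\times1$, because $(1,r^{-1})$ does. So $Z$ is a quotient of the abelian group $K/[F,K]$. By (H2), the module $R\otimes(K/[F,K])$ is finitely generated, and hence so is $R\otimes Z$. Lemma~\ref{lem:quotient} shows that $G$ has type $FP_2(R)$.

Conversely, suppose that $G$ has type $FP_2(R)$. By (H3), the cokernel of
\[\alpha\colon H_2(Q;R)\to H_2(Q\times Q;R)\oplus H_2(L;R)\]
embeds in $H_2(G;R)$, so it is finitely generated by (H1). Let $p_1,p_2\colon Q\times Q\to Q$ be the projections, and put $\beta(u,v)=p_{1*}u-p_{2*}u\in H_2(Q;R)$. Since $p_1\Delta=p_2\Delta$, we have $\beta\alpha=0$. If $j(q)=(q,1)$, then $\beta(j_*z,0)=z$, so $\beta$ is onto. Thus $H_2(Q;R)$ is a quotient of the cokernel of $\alpha$, and is finitely generated.
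\end{proof}

\section{A group that is $FP_2$ over every field}

Consider the Baumslag--Solitar group
\[B=\langle a,t\mid tat^{-1}=a^2\rangle=\Zh\rtimes\langle t\rangle,\]
in which $a$ is the element $1\in\Zh$ and $t$ acts by doubling. Let $L=B\times B$, which is finitely presented. Inside $L$ put
\[A=\Zh\times\Zh,\qquad s=(t,t^{-1}),\qquad Q=A\rtimes\langle s\rangle.\]
The element $s$ acts on $A$ by the matrix $\operatorname{diag}(2,\frac12)$. The conjugates of $(a,1)$ and $(1,a)$ by powers of $s$ generate $A$, so these three elements generate $Q$.

\begin{lemma}\label{lem:h2}
For every ring $R$ we have $H_2(Q;R)\cong R\otimes\Zh$.
\end{lemma}

\begin{proof}
The map $s-1=\operatorname{diag}(1,-\frac12)$ is invertible on $A$, and hence on $H_1(A;R)=R\otimes A$. On $\bigwedge^2A\cong\Zh$ the element $s$ acts by its determinant, which is $1$. So $s-1$ vanishes on $H_2(A;R)\cong R\otimes\Zh$, and (H4) gives $H_2(Q;R)\cong H_2(A;R)$.
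\end{proof}

\begin{theorem}\label{thm:main}
There is a group that has type $FP_2(k)$ for every field $k$ and does not have type $FP_2(\Z)$.
\end{theorem}

\begin{proof}
For a field $k$, the vector space $k\otimes\Zh$ has dimension $0$ in characteristic $2$, and dimension $1$ otherwise. The abelian group $\Zh$ is not finitely generated. By Lemma~\ref{lem:h2} and Theorem~\ref{thm:amalgam}, the group $G(Q,L)$ has the required properties.
\end{proof}

The same proof applies to $G(Q,L\times\Z^n)$ for every $n\ge0$. This group has abelianisation $Q^{\ab}\oplus L^{\ab}\oplus\Z^n\cong\Z^{n+3}$, so we obtain infinitely many examples. They are torsion-free, being amalgams of torsion-free groups.

\section{Prescribed sets of characteristics}

In this section only, we use a deeper result: every countable group embeds in a group of type $FP_2(\Z)$. This is due to Leary \cite[Theorem 1.1]{LeaSub}, and \cite{BM} contains a second proof.

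\begin{lemma}\label{lem:weaker}
Theorem~\ref{thm:amalgam} remains true if $L$ is only assumed to have type $FP_2(\Z)$.
\end{lemma}

\begin{proof}
The hypothesis on $L$ was used only to see that $H$ has type $FP_2(R)$. A group has type $FP_2(\Z)$ exactly when its augmentation ideal is a finitely presented module. The augmentation ideal of a free product is the direct sum of the modules induced from those of the factors. Hence $(F\times F)*L$ has type $FP_2(\Z)$, and so $FP_2(R)$. We obtain $H$ from it by killing a finitely generated subgroup, so Lemma~\ref{lem:quotient} applies.
\end{proof}

\begin{theorem}\label{thm:abelian}
For each countable abelian group $M$ there is a group $G_M$ such that, for every Noetherian ring $R$, the group $G_M$ has type $FP_2(R)$ if and only if $R\otimes M$ is a finitely generated $R$-module.
\end{theorem}

\begin{proof}
Embed $M$ in a group $D$ of type $FP_2(\Z)$. Then $D$ is finitely generated, and so is $Q=D*_MD$. Embed $Q$ in a group $L$ of type $FP_2(\Z)$, and let $G_M=G(Q,L)$. By (H3) there is an exact sequence
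\[H_2(D;R)^2\to H_2(Q;R)\to R\otimes M\to H_1(D;R)^2.\]
Its outer terms are finitely generated by (H1). So $H_2(Q;R)$ is finitely generated if and only if $R\otimes M$ is, and Lemma~\ref{lem:weaker} completes the proof.
\end{proof}

\begin{corollary}
Let $S$ be a subset of $\{0\}\cup\{\text{primes}\}$. There is a group that has type $FP_2(k)$ for exactly those fields $k$ whose characteristic is not in $S$.
\end{corollary}

\begin{proof}
Let $M$ be the direct sum, over $p\in S$, of countably infinitely many copies of the prime field of characteristic $p$. Then $k\otimes M$ is infinite dimensional if the characteristic of $k$ lies in $S$, and is zero otherwise. Apply Theorem~\ref{thm:abelian}.
\end{proof}

When $S$ consists of primes, this recovers the finiteness statement of \cite[Theorem 6.2]{Kro}. That theorem also provides a proper action on a $3$-dimensional CAT(0) cube complex, which our argument does not.

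\begin{thebibliography}{99}

\bibitem{Abe} H.~Abels, \emph{An example of a finitely presented solvable group}, in Homological Group Theory (Durham, 1977), London Math. Soc. Lecture Note Ser. 36, Cambridge Univ. Press, 1979, 205--211.

\bibitem{BM} L.~Bartholdi and R.~Mikhailov, \emph{Every countable group embeds in a group of type $FP_n$}, arXiv:2609.37562.

\bibitem{BDH} G.~Baumslag, E.~Dyer and A.~Heller, \emph{The topology of discrete groups}, J. Pure Appl. Algebra 16 (1980), 1--47.

\bibitem{BB} M.~Bestvina and N.~Brady, \emph{Morse theory and finiteness properties of groups}, Invent. Math. 129 (1997), 445--470.

\bibitem{Bri} M.~R.~Bridson, \emph{Concise presentations of direct products}, arXiv:1710.05904.

\bibitem{Bro} K.~S.~Brown, \emph{Cohomology of Groups}, Graduate Texts in Mathematics 87, Springer, 1982.

\bibitem{Kro} R.~Kropholler, \emph{Constructing groups of type $FP_2$ over fields but not over the integers}, arXiv:2102.13509.

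\bibitem{LeaSub} I.~J.~Leary, \emph{Subgroups of almost finitely presented groups}, Math. Ann. 372 (2018), 1383--1391.

\bibitem{LeaFP} I.~J.~Leary, \emph{Uncountably many groups of type $FP$}, Proc. London Math. Soc. 117 (2018), 246--276.

\bibitem{LS} R.~Lee and R.~H.~Szczarba, \emph{On the homology and cohomology of congruence subgroups}, Invent. Math. 33 (1976), 15--53.

\bibitem{Str} R.~Strebel, \emph{Notes on the Sigma invariants}, version 2, arXiv:1204.0214.

\end{thebibliography}

\end{document}
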